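\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clly}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{maintheorem}{Theorem}

\title{A short proof that attractors near a singular hyperbolic attractor are singular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morales proved that, when a singular hyperbolic attractor of a three-dimensional
flow is perturbed, every attractor that appears near it contains a singularity.
We give a short proof of this theorem. In a suitable Riemannian metric, the
distance to a nonsingular attractor is contracted on a neighborhood whose radius
depends neither on that attractor nor on the perturbation. Transitivity forces
this neighborhood to contain a singularity, which is absurd. The argument uses
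no cross-sections and no analysis of the flow near the singularities, and it
works in every dimension.
\end{abstract}

\section{Introduction}

Singular hyperbolicity was introduced by Morales, Pacifico and Pujals
\cite{mpp} to describe the robust attractors with singularities of
three-dimensional flows, such as the geometric Lorenz attractor \cite{gw}.
A singular hyperbolic attractor may nevertheless lose its transitivity under
perturbation \cite{mpu}, and one wants to know which attractors can take its
place. Morales \cite{m} showed that all of them contain singularities. The aim
of this paper is to give a simpler proof of that fact.

We first fix the terminology. Let $M$ be a closed $3$-manifold and let
${\cal X}^r(M)$, $r\geq 1$, be the space of $C^r$ vector fields on $M$ with the
$C^r$ topology. The flow of $X$ is written $X_t$, and $\omega_X(p)$ is the set of
accumulation points of $X_t(p)$ as $t\to\infty$. A nonempty compact invariant set
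$\Lambda$ is {\em singular} if $X$ vanishes at some point of it, and
{\em transitive} if $\Lambda=\omega_X(p)$ for some $p\in\Lambda$. It is
{\em attracting} if $\Lambda=\bigcap_{t>0}X_t(V)$ for a compact neighborhood $V$
of $\Lambda$, called an {\em isolating block}, with $X_t(V)\subset V$ for $t>0$.
An {\em attractor} is a set that is both transitive and attracting. Singular
hyperbolicity is recalled in Definition~\ref{d.sh}.

\begin{maintheorem}[Morales \cite{m}]
\label{main}
Let $\Lambda$ be a singular hyperbolic attractor of $X\in{\cal X}^r(M)$,
$r\geq1$. There are neighborhoods $U$ of $\Lambda$ and ${\cal U}$ of $X$ in
${\cal X}^r(M)$ such that, for each $Y\in{\cal U}$, all the attractors of $Y$
contained in $U$ are singular.
\end{maintheorem}

As in \cite{m}, this limits the number of attractors.

\begin{clly}
\label{c.bound}
In Theorem~\ref{main} one can choose $U$ and ${\cal U}$ so that no $Y\in{\cal U}$
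has more attractors in $U$ than $X$ has singularities in $\Lambda$.
\end{clly}

Our proof also gives the following more general statement. Recall that $x$ is
{\em nonwandering} if each neighborhood $W$ of $x$ meets $X_t(W)$ for
arbitrarily large $t$.

\begin{clly}
\label{c.high}
Let $X$ be a $C^1$ vector field on a closed manifold of any dimension. Let
$\Lambda$ be a connected sectional hyperbolic set of $X$ which contains a
singularity and consists of nonwandering points. Then $\Lambda$ has a
neighborhood in which every attracting set of every vector field $C^1$ close to
$X$ is singular.
\end{clly}

The proof in \cite{m} takes nonsingular attractors $A^n$ of vector fields
$X^n\to X$ and distinguishes two cases. If the $A^n$ stay away from the
singularities, it uses the stability of hyperbolic sets and the convergence of
unstable manifolds of uniform size. Otherwise it uses the facts that the
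singularities are Lorenz-like and that their strong stable manifolds leave
$\Lambda$, and studies $A^n$ in cross-sections adapted to a singularity.
L\'opez \cite{l1} carried this scheme over to transitive sectional-Anosov flows
in higher dimensions. The nonwandering case is treated in dimension three by
Arbieto, Morales and Senos \cite{ams}; it is left aside in \cite{l1} for want of
a higher-dimensional connecting lemma. A connecting lemma is also how Bautista
and Morales \cite{bm} keep the nonsingular attractors of a three-dimensional
sectional-Anosov flow at a definite distance from the singularities. The
refinement of Theorem~\ref{main} by Carballo and Morales \cite{cm} uses the
theorem as an ingredient.

Our argument runs as follows. Choose a metric in which the stable and central
directions of $\Lambda$ are almost orthogonal, and let $A$ be a nonsingular
attractor, near $\Lambda$, of a vector field $Y$ near $X$. Since $A$ contains its
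orbits and its unstable manifolds, a shortest geodesic from $A$ to a point $x$
leaves $A$ orthogonally to the central direction. It therefore points almost in
the stable direction, and the flow halves its length, provided this length is
below a constant that depends only on $X$ and $\Lambda$. So $A$ attracts a
neighborhood of uniform radius. A smaller neighborhood, still of uniform radius,
then traps the orbits of $X$ as well, and by transitivity it contains $\Lambda$.
Thus $A$ attracts a singularity of $Y$, a contradiction.

The point is that the unstable manifolds of $A$ enter only through their tangent
spaces. No estimate of their size is needed, so it does not matter how close $A$
comes to a singularity. Apart from elementary facts, we quote just two textbook
results: the persistence of dominated splittings and the unstable manifold
theorem for hyperbolic sets.

Several ingredients have precedents. An extremal point already appears in the
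second case of \cite{m}, where the point of $A^n$ in a cross-section closest to
the stable manifold of the singularity is moved along its unstable manifold.
Testing a flow against the normals to a closed set at nearest points is a
classical device, see Bony \cite{b}. The hyperbolicity of nonsingular invariant
sets, which we reprove within Lemma~\ref{l.normal}, is due to \cite{mpp}.

\section{Preliminaries}

We write $d$ for the Riemannian distance and
$B_\epsilon(A)=\{x: d(x,A)<\epsilon\}$.

\begin{defi}
\label{d.sh}
A compact invariant set $\Lambda$ of $X$ is {\em singular hyperbolic} if it
contains singularities, all of them hyperbolic, and there are a continuous
$DX_t$-invariant splitting $T_\Lambda M=E^s\oplus E^c$ into nonzero subbundles
and constants $C,\lambda>0$ such that, for $x\in\Lambda$ and $t\geq0$,
\begin{enumerate}
\item[(i)] $\|DX_t|_{E^s_x}\|\leq Ce^{-\lambda t}$;
\item[(ii)] $\|DX_t|_{E^s_x}\|\cdot\|DX_{-t}|_{E^c_{X_t(x)}}\|\leq Ce^{-\lambda t}$;
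\item[(iii)] $|\det DX_t|_{E^c_x}|\geq C^{-1}e^{\lambda t}$.
\end{enumerate}
\end{defi}

(For an attracting set the requirement $E^s\neq0$ is automatic, since a flow
cannot expand the volume of an isolating block.) As $\dim E^c\leq 2$,
condition (iii) implies
\begin{enumerate}
\item[(iii$'$)] $|\det DX_t|_{P}|\geq C^{-1}e^{\lambda t}$ for every
two-dimensional subspace $P\subset E^c_x$.
\end{enumerate}
This is our only use of $\dim M=3$. In arbitrary dimension, a set satisfying the
definition with (iii$'$) in place of (iii) is called {\em sectional hyperbolic}.

Here are the two results that we quote.

\medskip\noindent
{\bf Persistence of dominated splittings} (\cite[Appendix B.1]{bdv}, \cite{hps}).
{\em Let $E^s\oplus E^c$ be a continuous invariant splitting satisfying {\rm(ii)}
over a compact invariant set $\Lambda$ of $X$, and let $\eta>0$. There are a
neighborhood $U$ of $\Lambda$ and a $C^1$ neighborhood ${\cal U}$ of $X$ such
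that every compact invariant set $A\subset U$ of every $Y\in{\cal U}$ has a
continuous $DY_t$-invariant splitting $T_AM=F^s\oplus F^c$ with the following
property. For each $a\in A$ there is $x\in\Lambda$ such that $F^s_a$ and $F^c_a$
are $\eta$-close to $E^s_x$ and $E^c_x$ in the Grassmann bundle.}

\medskip\noindent
{\bf Unstable manifold theorem} (\cite{hps}, \cite[Section 17.4]{kh}).
{\em Let $A$ be a nonsingular hyperbolic set of a $C^1$ vector field $Y$, that
is, a compact invariant set with a continuous invariant splitting
$F^s\oplus{\mathbb R}Y\oplus F^u$ in which $F^s$ is uniformly exponentially
contracted in the future and $F^u$ in the past. Then for each $a\in A$ the set
$$
W^{uu}(a)=\{z: d(Y_{-t}(z),Y_{-t}(a))\to0\mbox{ as }t\to\infty\}
$$
is an immersed $C^1$ submanifold, tangent to $F^u_a$ at $a$.}

\medskip
The next lemma holds for any smooth Riemannian metric. Its conclusion involves no
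constants, so those in its proof are allowed to depend on $Y$ and $A$.

\begin{lemma}
\label{l.normal}
Let $A$ be a nonsingular attracting set of $Y\in{\cal X}^1(M)$ with a continuous
invariant splitting $T_AM=F^s\oplus F^c$. Suppose that for some $T>0$
\begin{equation}
\label{e.hyp}
\|DY_T|_{F^s_a}\|\leq\tfrac12,\qquad |\det DY_T|_P|\geq2
\end{equation}
for all $a\in A$ and all two-dimensional subspaces $P\subset F^c_a$. Then every
shortest geodesic from $A$ to a point outside $A$ leaves $A$ orthogonally to
$F^c$.
\end{lemma}

\begin{proof}
We first check that $A$ is hyperbolic. Put $g=Y_T$ and, for $a\in A$,
$a_k=g^{-k}(a)$. The $F^s$-component of $Y(a)$ is the image under $Dg^k$ of the
$F^s$-component of $Y(a_k)$. It is therefore $O(2^{-k})$ for all $k\geq 0$, and
so $Y(a)\in F^c_a$. For $v\in F^c_a$ write
$$
Dg^{-k}v=c_k(v)\,Y(a_k)+w_k,\qquad w_k\perp Y(a_k).
$$
Comparing the areas of the parallelograms spanned by $v,Y(a)$ and by their images
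under $Dg^{-k}$, we get $\|w_k\|\,\|Y(a_k)\|\leq2^{-k}\|v\|\,\|Y(a)\|$. Since
$\|Y\|$ is bounded above and away from zero on $A$, this gives
$w_k=O(2^{-k}\|v\|)$, uniformly in $a$. The identity
$$
\big(c_{k+1}(v)-c_k(v)\big)\,Y(a_{k+1})=Dg^{-1}w_k-w_{k+1}
$$
then gives $c_{k+1}(v)-c_k(v)=O(2^{-k}\|v\|)$. So the $c_k$ converge uniformly to
a continuous field $c$ of linear forms on $F^c$, with $c(Y)=1$. Set $F^u=\ker c$.
Then $F^c={\mathbb R}Y\oplus F^u$, and $Dg^{-k}v=O(2^{-k}\|v\|)$ for $v\in F^u$.
In particular $F^u$ consists exactly of the $v\in F^c$ with $DY_{-t}v\to0$ as
$t\to\infty$, so it is invariant. Hence $A$ is hyperbolic.

Let $V$ be an isolating block of $A$. If $z\in W^{uu}(a)$, then $z\in Y_t(V)$ for
all large $t$, so $z\in A$. Thus $W^{uu}(a)$ and the orbit of $a$ both lie in
$A$. By the first variation formula, a shortest geodesic from $A$ that starts at
$a$ is orthogonal to both of them, and their tangent spaces at $a$ span $F^c_a$.
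\end{proof}

\section{Proof of Theorem \ref{main}}

The main step does not use transitivity.

\begin{prop}
\label{p.contract}
Let $\Lambda$ be a singular hyperbolic set of $X$. There are a smooth Riemannian
metric on $M$, numbers $T,\epsilon>0$, a neighborhood $U$ of $\Lambda$ and a
$C^1$ neighborhood ${\cal U}$ of $X$ with the following property. If
$Y\in{\cal U}$ and $A\subset U$ is a nonsingular attracting set of $Y$, then
\begin{equation}
\label{e.contract}
d(Y_t(x),A)\leq\tfrac12\,d(x,A)\qquad
\mbox{whenever } d(x,A)\leq2\epsilon \mbox{ and } t\in[T,2T].
\end{equation}
\end{prop}

\begin{proof}
Fix $T>0$ with $Ce^{-\lambda T}<1/2$. Change the inner product on $T_\Lambda M$
by declaring $E^s$ and $E^c$ orthogonal, keeping it as it was on each of them.
Then
\begin{equation}
\label{e.metric}
\|DX_t|_{E^s_x}\|<\tfrac12,\qquad |\det DX_t|_P|>2,\qquad
\|DX_t|_{(E^c_x)^\perp}\|<\tfrac12
\end{equation}
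for $x\in\Lambda$, $t\in[T,2T]$ and two-dimensional $P\subset E^c_x$. The new
inner product is only continuous, but a partition of unity yields smooth metrics
on $M$ that approximate it uniformly on $\Lambda$. By compactness the strict
inequalities (\ref{e.metric}) still hold for a close enough approximation. We fix
such a metric.

Let $K$ be the compact set of unit vectors over $\Lambda$ orthogonal to $E^c$,
and let $\gamma_v$ denote the geodesic with initial velocity $v$. The function
$(Y,v,s,t)\mapsto\|DY_t\,\gamma_v'(s)\|$ is continuous, with $Y$ in the $C^1$
topology. By (\ref{e.metric}) it is less than $1/2$ on the compact set
$\{X\}\times K\times\{0\}\times[T,2T]$. So there are $\epsilon>0$, a neighborhood
${\cal U}$ of $X$ and a neighborhood $K'$ of $K$ in the unit tangent bundle such
that
\begin{equation}
\label{e.speed}
\|DY_t\,\gamma_v'(s)\|<\tfrac12\qquad
\mbox{for } Y\in{\cal U},\ v\in K',\ s\in[0,2\epsilon],\ t\in[T,2T].
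\end{equation}
Now apply the persistence of dominated splittings with $\eta$ small. After
shrinking ${\cal U}$, we obtain $U$ such that the splitting $F^s\oplus F^c$ of any
compact invariant set $A\subset U$ of any $Y\in{\cal U}$ satisfies (\ref{e.hyp}),
and all unit vectors orthogonal to $F^c$ lie in $K'$.

Let such an $A$ be nonsingular and attracting, and let
$\delta=d(x,A)\leq2\epsilon$. If $\delta=0$, then (\ref{e.contract}) holds by
invariance. Otherwise let $\gamma_v:[0,\delta]\to M$ be a shortest geodesic from
$A$ to $x$, with unit speed. By Lemma~\ref{l.normal}, $v\in K'$. By
(\ref{e.speed}) the curve $Y_t\circ\gamma_v$ has length at most $\delta/2$, and it
joins a point of $A$ to $Y_t(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A $C^1$ neighborhood of $X$ contains a $C^r$ one, so we may take $r=1$. Let
$\sigma\in\Lambda$ be a singularity, and take the metric and
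$T,\epsilon,U,{\cal U}$ from Proposition~\ref{p.contract}. Shrink $U$ and
${\cal U}$ so that $U\subset B_\epsilon(\Lambda)$ and, for each $Y\in{\cal U}$,
\begin{enumerate}
\item[(a)] $d(X_t(x),Y_t(x))\leq\epsilon/4$ for all $x\in M$ and $t\in[T,2T]$;
\item[(b)] $Y$ has a singularity $\sigma_Y$ with $d(\sigma_Y,\sigma)<\epsilon$.
\end{enumerate}
Condition (b) can be met because $\sigma$ is hyperbolic.

Suppose that some $Y\in{\cal U}$ has a nonsingular attracting set $A\subset U$.
By (\ref{e.contract}) and (a),
\begin{equation}
\label{e.trap}
d(x,A)\leq\epsilon\quad\Longrightarrow\quad d(X_t(x),A)\leq\tfrac34\,\epsilon
\end{equation}
for $t\in[T,2T]$, and hence, by iteration, for all $t\geq T$. Since
$A\subset B_\epsilon(\Lambda)$, the open set $B_\epsilon(A)$ meets
$\Lambda=\omega_X(p)$, so the forward $X$-orbit of $p$ enters it. Then
(\ref{e.trap}) gives
\begin{equation}
\label{e.swallow}
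\Lambda\subset B_\epsilon(A).
\end{equation}
By (b) it follows that $d(\sigma_Y,A)<2\epsilon$, and (\ref{e.contract}) yields
$$
d(\sigma_Y,A)=d(Y_T(\sigma_Y),A)\leq\tfrac12\,d(\sigma_Y,A).
$$
Therefore $\sigma_Y\in A$, although $A$ is nonsingular. This contradiction proves
the theorem.
\end{proof}

\section{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{c.bound}]
The singularities of $X$ in $\Lambda$ are hyperbolic, hence finite in number, say
$n$. For $U$ and ${\cal U}$ small, each $Y\in{\cal U}$ has at most $n$
singularities in $U$, and each attractor of $Y$ in $U$ contains one of them.
Finally, distinct attractors are disjoint: if two of them meet, a dense forward
orbit of either one enters an isolating block of the other, so each contains the
other.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.high}]
Lemma~\ref{l.normal} and Proposition~\ref{p.contract} were proved using (iii$'$)
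rather than (iii), so they hold for sectional hyperbolic sets in any dimension.
The proof of Theorem~\ref{main} did not use that $\Lambda$ is attracting or that
$A$ is transitive, and it used the transitivity of $\Lambda$ only to obtain
(\ref{e.swallow}). To obtain (\ref{e.swallow}) now, consider the open set
$W=\{x:\frac34\epsilon<d(x,A)<\epsilon\}$. By (\ref{e.trap}),
$X_t(W)\cap W=\emptyset$ for all $t\geq T$. Thus $W$ contains no nonwandering
point, and so it misses $\Lambda$. Since $\Lambda$ is connected and meets
$B_\epsilon(A)$, it is contained in $B_\epsilon(A)$.
\end{proof}

We close with a remark that needs no recurrence at all. By (\ref{e.contract}),
two distinct nonsingular attractors of $Y\in{\cal U}$ in $U$ are at distance at
least $2\epsilon$. Their number is therefore bounded independently of $Y$, which
recovers the finiteness of attractors near a sectional hyperbolic set proved by
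L\'opez \cite{l2}.

\end{document}
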